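\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Higher Order Derivatives in Costa's Entropy Power Inequality for Rotationally Invariant Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a rotationally invariant random vector in $\mathbb{R}^d$ and let $Z$ be an independent standard Gaussian vector. For $d=1$, Cheng and Geng determined the signs of the third and fourth derivatives of $h(X+\sqrt tZ)$ in $t$. We prove that the third derivative is positive in every dimension, and that the fourth is negative in every dimension $d\ge60$. The law of $|X|$ is arbitrary. In every dimension, each derivative of order five or more can have the wrong sign, so for $d\ge 60$ the signs are guaranteed to alternate exactly up to order four. The proofs also give McKean's Gaussian lower bounds on the two derivatives up to a factor $1-O(1/d)$, and the convexity of $\log J(X+\sqrt tZ)$ for $d\ge30$. The sign of the fourth derivative for $2\le d\le59$ is left open.
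\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} differential entropy and the Fisher information of a random vector $Y$ in $\mathbb{R}^d$ with density $g$ are
\[
h(Y):=-\int g\log g\,\d y,\qquad J(Y):=\int g\,|\nabla\log g|^2\,\d y.
\]
Let $Y_t:=X+\sqrt tZ$, where $Z\sim\mathcal N(0,I_d)$ is independent of $X$. Costa's entropy power inequality \cite{Costa} says that $e^{2h(Y_t)/d}$ is concave in $t$. Together with de Bruijn's identity, it gives the cases $m=1,2$ of
\begin{equation}\label{sign}
(-1)^{m+1}\frac{\p^m}{\p t^m}h(Y_t)\ge0 .
\end{equation}
McKean \cite{McKean} asked whether the left-hand side is minimized by a Gaussian when the variance is fixed. Cheng and Geng \cite{CG} proved \eqref{sign} for $m=3,4$ and $d=1$. They conjectured that it holds for all $m$, and that $\log J(Y_t)$ is convex.

Both conjectures are now settled on the line. Ledoux, Nair and Wang \cite{LNW} proved the log-convexity, and Gu and Sellke \cite{GS} showed that \eqref{sign} fails for $m=5$. Less is known for vectors. Guo, Yuan and Gao \cite{GYG} proved the case $m=3$ for $d=2,3,4$ by semidefinite programming, and reported that their procedure does not prove the case $m=4$, $d=2$. Zou \textit{et al.} \cite{Zou} showed that the log-convexity fails in every dimension $d\ge2$. Further positive results assume that $X$ is log-concave \cite{Toscani,ZAG,Wang}.

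In this paper we extend the two theorems of \cite{CG} to rotationally invariant vectors, the first in all dimensions and the second in all dimensions $d\geq 60$. We assume no log-concavity, unimodality or moment condition. As in \cite{CG}, the proofs produce sums of squares through integration by parts. We treat $1/r$ as an additional variable, a device used for radial diffusion equations by Bukal, J\"ungel and Matthes \cite{BJM}. For large $d$, the main step is to work with the score of the length $|Y_t|$. The $m$-th derivative then consists of its one-dimensional counterpart, a positive term of order $d^{m+1}$, and mixed terms that cost only $O(d^m)$.

Section~\ref{sec:main} states the results and Section~\ref{sec:pre} collects the tools. The two main theorems are proved in Sections~\ref{sec:third} and~\ref{sec:fourth}. Section~\ref{sec:high} treats the higher orders, Section~\ref{sec:further} treats McKean's bounds and log-convexity, and Section~\ref{sec:end} states what remains open. The polynomial identities are verified in the Appendix.

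\section{The high-order derivatives}\label{sec:main}
We call $X$ \emph{radial} if $OX$ has the same law as $X$ for every orthogonal matrix $O$. It need not have a density. For $t>0$, let $f(y,t)$ be the density of $Y_t$ and let $u:=\log f$.

\underline{Notation}: We write $\av\phi:=\int f\phi\,\d y$ and $n:=d-1$. Subscripts on $u$ are spatial derivatives, and repeated indices are summed. By de Bruijn's identity, $\frac{\p^m}{\p t^m}h(Y_t)=\frac12\frac{\p^{m-1}}{\p t^{m-1}}J(Y_t)$. When $h(Y_t)=+\infty$, we take this as the definition of the left-hand side.

\begin{Theorem}\label{thm3}
For every $d\ge1$, every radial $X$ in $\mathbb{R}^d$ and every $t>0$,
\[
\frac{\p^3}{\p t^3}h(Y_t)>0 .
\]
In particular, $J(Y_t)$ is strictly convex in $t$.
\end{Theorem}

\begin{Theorem}\label{thm4}
For every $d\ge60$, every radial $X$ in $\mathbb{R}^d$ and every $t>0$,
\[
\frac{\p^4}{\p t^4}h(Y_t)<0 .
\]
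\end{Theorem}

The counterexample of \cite{GS} can be transferred to radial vectors, so no higher order can be added.

\begin{Theorem}\label{thm5}
For every $d\ge1$ there is a bounded radial $X$ in $\mathbb{R}^d$ such that, for each $m\ge5$, inequality \eqref{sign} fails at some $t>0$.
\end{Theorem}

We start from the following known formulae, which are instances of Ledoux's iterated gradients \cite{Ledoux}.

\begin{Lemma}\label{lem:F}
For any $X$ and $1\le m\le4$, we have $2(-1)^{m+1}\frac{\p^m}{\p t^m}h(Y_t)=\av{F_m}$, where
\begin{gather*}
F_1=u_iu_i,\qquad F_2=u_{ij}u_{ij},\qquad F_3=u_{ijl}u_{ijl}-2u_{ij}u_{jl}u_{li},\\
F_4=u_{ijl\nu}u_{ijl\nu}-12u_{ij}u_{il\nu}u_{jl\nu}+6u_{ij}u_{jl}u_{l\nu}u_{\nu i}.
\end{gather*}
\end{Lemma}

\section{Preliminaries}\label{sec:pre}

\subsection{Properties of $f(y,t)$}
The density $f$ is smooth and positive, and it solves the heat equation $\p_tf=\frac12\Delta f$. The next bound is the vector form of \cite[Proposition 2]{CG}.

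\begin{Proposition}\label{prop:int}
Let $\phi$ be a product of spatial derivatives of $u$, of positive orders with sum $w$. Then $\av{|\phi|}\le c_w t^{-w/2}$, where $c_w$ does not depend on $X$.
\end{Proposition}
\begin{IEEEproof}
The function $\phi$ is a linear combination of products of ratios $\p^\alpha f/f$, of total order $w$. Each ratio equals $t^{-|\alpha|/2}\,\mathbb{E}[H_\alpha(Z)\mid Y_t=y]$ for a polynomial $H_\alpha$. The bound follows from the inequalities of H\"older and Jensen.
\end{IEEEproof}

The derivatives of $f\phi$ in $t$ and $y$ are linear combinations of functions of the same form. We may therefore differentiate $\av\phi$ under the integral sign, by Fubini's theorem, and integrate by parts in $\mathbb{R}^d$.

\subsection{Proof to Lemma~\ref{lem:F}}
\begin{IEEEproof}
Put $\K:=\p_t-\frac12\Delta-\nabla u\cdot\nabla$. The heat equation and $\av{\Delta\phi+\nabla u\cdot\nabla\phi}=0$ give $\frac{\d}{\d t}\av\phi=\av{\K\phi}$. Differentiating $\p_tu=\frac12(\Delta u+|\nabla u|^2)$, we obtain
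\[
\K u_i=0,\qquad \K u_{ij}=u_{i\nu}u_{j\nu},\qquad
\K u_{ijl}=u_{i\nu}u_{jl\nu}+u_{j\nu}u_{il\nu}+u_{l\nu}u_{ij\nu}.
\]
The rule $\K(\phi\psi)=\phi\K\psi+\psi\K\phi-\nabla\phi\cdot\nabla\psi$ now yields $\K F_m=-F_{m+1}$ for $m=1,2,3$. Finally, $\av{F_1}=J(Y_t)$.
\end{IEEEproof}

\subsection{Radial coordinates}
Let $X$ be radial, let $n\geq1$, and fix $t$. Then $u$ is a smooth even function of $r=|y|$. With primes denoting derivatives in $r$, put
\[
k:=1/r,\qquad p:=u',\qquad a:=u'',\qquad b:=kp .
\]
Note that $b'=k(a-kp)$. At the point $y=(r,0,\dots,0)$, for indices $i,j,l,\nu\ge2$,
\[
u_{ij}=b\,\delta_{ij},\quad u_{1ij}=b'\delta_{ij},\quad u_{11ij}=b''\delta_{ij},\quad
u_{ijl\nu}=kb'(\delta_{ij}\delta_{l\nu}+\delta_{il}\delta_{j\nu}+\delta_{i\nu}\delta_{jl}).
\]
Derivatives with an odd number of indices $\ge2$ vanish there. Hence
\begin{align}
F_1&=p^2,\qquad F_2=a^2+nb^2,\qquad F_3=a'^2+3nb'^2-2a^3-2nb^3,\label{rad3}\\
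F_4&=a''^2+6nb''^2+3n(n+2)k^2b'^2-12aa'^2-12n(a+2b)b'^2+6a^4+6nb^4.\label{rad4}
\end{align}
The density of $|Y_t|$ is proportional to $r^nf$. Its score and the derivatives of that score are
\[
P:=p+nk,\qquad W:=P',\qquad T:=P'',\qquad Q:=P''' .
\]
In these variables,
\begin{equation}\label{subst}
\begin{aligned}
a&=W+nk^2, & a'&=T-2nk^3, & a''&=Q+6nk^4,\\
b&=kP-nk^2, & b'&=kW-k^2P+2nk^3, & b''&=kT-2k^2W+2k^3P-6nk^4 .
\end{aligned}
\end{equation}
Integration by parts in $r$ is expressed by the operator $\D V:=V'+PV$.

\begin{Proposition}\label{prop:ibp}
Let $V$ be a polynomial in $k,p,a,a'$ such that $r^nV\to0$ as $r\to0$. Then $f\,\D V$ is integrable and $\av{\D V}=0$.
\end{Proposition}
\begin{IEEEproof}
We have $r^nf\,\D V=(r^nfV)'$. The function $r^nfV$ is a smooth function divided by a power of $r$, and it tends to $0$ at the origin. So it is smooth on $[0,\infty)$. By Proposition~\ref{prop:int}, both it and its derivative are integrable on $[1,\infty)$. Hence it also tends to $0$ at infinity.
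\end{IEEEproof}

\section{Proof to Theorem~\ref{thm3}}\label{sec:third}
We use one identity for $2\le d\le12$ and another for $d\ge13$.

\begin{Lemma}\label{lem:small}
Let $\delta,\mu$ be real. Suppose that $n\ge2$, or that $n=1$ and $\delta=\mu=0$. Put
\begin{gather*}
\beta=\frac{n+3\delta}4,\qquad \varepsilon=\frac{\delta(n+\delta+1)+\mu}2-n,\qquad
B=\tfrac13p^3+\beta kp^2+\varepsilon k^2p,\\
C_4=\tfrac12\beta+\tfrac16\delta,\qquad C_3=\tfrac23\big(\varepsilon+(\delta+1)\beta\big),\qquad
C_2=3n+(\delta+2)\varepsilon-2\mu,
\end{gather*}
and
\begin{align*}
q(x)={}&\tfrac1{45}x^4+\big(\tfrac2{15}n+C_4-\tfrac23\beta\big)x^3+\big(C_3+(n-1)C_4-\beta^2-\tfrac23\varepsilon\big)x^2\\
&+\big(C_2+(n-2)C_3-2n-2\beta\varepsilon\big)x+(n-3)C_2+3n-\varepsilon^2-4\mu .
\end{align*}
Then
\begin{equation}\label{id:small}
\av{F_3}=\Big\langle\big(a'+(2p+(n+\delta)k)a+B\big)^2+\mu k^2(a-2kp)^2+k^4p^2q(rp)\Big\rangle .
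\end{equation}
\end{Lemma}

\begin{Lemma}\label{lem:large}
Let $n\ge6$. Put $D_n=\frac94n^2-3n$, $E_n=2n^4-20n^3+64n^2-240n$, and
\[
\Theta(x,\sigma)=\frac{x^3}{45}-(D_n+n\sigma)x+E_n-2n(n^2-5n+12)\sigma+n(n-2)\sigma^2 .
\]
Then, for every real $s$,
\begin{equation}\label{id:large}
\av{F_3-2sF_2+s^2F_1}=\Big\langle\big(T+2PW+\tfrac13P^3+(\tfrac32nk^2+s)P\big)^2+k^6\,\Theta(r^2P^2,sr^2)\Big\rangle .
\end{equation}
\end{Lemma}

The lemmas are proved in Appendices~\ref{app:small} and~\ref{app:large}. If the terms containing $k$ or $s$ are deleted, both identities become that of \cite[Theorem 1]{CG}. The parameter $s$ is needed only in Section~\ref{sec:further}. We turn to Theorem~\ref{thm3}.

\begin{IEEEproof}
By Lemma~\ref{lem:F}, we must show that $\av{F_3}>0$. For $d=1$, \cite[Theorem 1]{CG} gives $\av{F_3}\ge\frac1{45}\av{|\nabla u|^6}>0$.

For $1\le n\le11$, apply Lemma~\ref{lem:small} with the following parameters. All decimals in the table are exact.
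\[
\begin{array}{c|c|c|l}
n&\delta&\mu&720\,q(x)\\\hline
1&0&0&(4x^2+8.25x)^2+6.9375x^2\\
2&1/2&1/4&(4x^2+18.375x)^2+116.109375x^2+540x+720\\
3&1&1&(4x^2+28.5x)^2+327.75x^2+2160x+3600\\
4&1&2&(4x^2+36.75x)^2+374.4375x^2+3360x+8640\\
5&2&4&(4x^2+48.75x+100)^2+258.4375x^2+1770x+10160\\
6&2&4&(4x^2+57x+120)^2+231x^2+4560x+33840\\
7&2&8&(4x^2+65.25x+120)^2+317.4375x^2+5460x+37440\\
8&3&10&(4x^2+77.25x+280)^2+177.4375x^2+2460x+32480\\
9&3&12&(4x^2+85.5x+300)^2+189.75x^2+6300x+68220\\
10&4&14&(4x^2+97.5x+500)^2+53.75x^2+1620x+32960\\
11&4&20&(4x^2+105.75x+530)^2+71.9375x^2+2385x+24380
\end{array}
\]
For $n\ge2$, the quadratic that follows the square has negative discriminant. So in every row $q(x)\ge cx^4$ for some $c>0$ and all real $x$. Since $\mu\geq0$,
\begin{equation}\label{low:small}
\av{F_3}\ge c\av{p^6}\ge cJ(Y_t)^3>0 .
\end{equation}

For $n\ge12$, apply Lemma~\ref{lem:large} with $s=0$. The minimum of $x^3/45-D_nx$ over $x\ge0$ is $-\frac23\sqrt{15}\,D_n^{3/2}$. As $\frac23\sqrt{15}<2.6$ and $\sqrt{D_n}\le\frac32n-1$,
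\[
\Theta(x,0)\ge E_n-2.6\,D_n(\tfrac32n-1)=n\,(2n^3-28.775n^2+81.55n-247.8).
\]
The cubic in parentheses equals $43.2$ at $n=12$ and increases for $n\ge12$. Thus $\Theta(x,0)>0$ for all $x\ge0$, and $\av{F_3}>0$.
\end{IEEEproof}

\section{Proof to Theorem~\ref{thm4}}\label{sec:fourth}
The first lemma below reduces $F_4$, and the second completes the squares.

\begin{Lemma}\label{lem:red}
For $n\ge8$ we have $\av{F_4}=\av G$, where
\begin{align*}
G={}&Q^2-12WT^2+6W^4-6nk^2T^2+12nk^2W^3+\big((3n^2+54n)k^4-12nk^3P\big)W^2+G_0,\\
G_0={}&-2nk^4P^4+(3n^2+38n)k^5P^3-(24n^2+360n)k^6P^2\\
&+(6n^5-102n^4+612n^3-1140n^2+10080n)k^8 .
\end{align*}
\end{Lemma}

\begin{Lemma}\label{lem:sos}
Let $n\ge8$, and put
\begin{align*}
\Phi={}&\tfrac{13}5P^2+3nk^2,\\
\Psi_1={}&\tfrac{193}{900}P^4+\tfrac95nk^2P^2-4nk^3P,\\
\Psi_2={}&\tfrac16P^4+\tfrac{11}{10}nk^2P^2+nk^3P+10n^2k^4,\\
R={}&\tfrac{21677}{5670000}P^8-\tfrac{31}{750}nk^2P^6-\tfrac{523}{2250}nk^3P^5
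-\big(\tfrac{11}{60}n^2+\tfrac{107}{50}n\big)k^4P^4-\big(\tfrac{56}5n^2+\tfrac{82}5n\big)k^5P^3\\
&+(10n^3-61n^2-120n)k^6P^2+(6n^5-330n^4-872n^3-1140n^2+10080n)k^8 .
\end{align*}
Then
\begin{align}
\av G=\Big\langle&\big(Q+\tfrac{14}5PT+\tfrac{23}{10}W^2+\Phi W+\Psi_1\big)^2+\big(\tfrac25PT+P^2W+\Psi_2\big)^2\notag\\
&+2n^2k^4(W+8nk^2)^2+\tfrac1{300}W^4+\tfrac{11}{4500}P^4W^2+R\Big\rangle .\label{id:four}
\end{align}
\end{Lemma}

The proofs are in Appendices~\ref{app:red} and~\ref{app:sos}. The terms of \eqref{id:four} that are free of $k$ are a small modification of those in \cite[Theorem 2]{CG}. Theorem~\ref{thm4} now reduces to an inequality in one variable.

\begin{IEEEproof}
Let $n\ge59$ and $v:=r|P|/\sqrt n$. Using $n^{-1}\le1/59$ and $n^{-1/2}<0.1302$ in each coefficient of $R$, we find
\[
R\ge n^4k^8\big(v^2g(v)+6n-346\big),
\]
where
\[
g(v)=0.00382v^6-0.0414v^4-0.0303v^3-0.22v^2-1.5v+8.9 .
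\]
Put $x=v^2$ and apply $v\le x/7+7/4$ to the two odd terms. Then
\begin{align*}
g(v)&\ge0.00382x^3-0.0458x^2-0.488x+6.275\\
&\ge0.0038x^3-0.04625x^2-0.4884x+6.1272\\
&=10^{-4}x^3+0.0037(x-12)^2(x+11.5).
\end{align*}
Lemmas~\ref{lem:red} and~\ref{lem:sos} therefore give
\begin{equation}\label{low:four}
\av{F_4}\ge10^{-4}\av{P^8}+n^4(6n-346)\av{k^8}.
\end{equation}
Since $6n-346\ge8$, this is positive, and Lemma~\ref{lem:F} finishes the proof.
\end{IEEEproof}

\section{Proof to Theorem~\ref{thm5}}\label{sec:high}
Gu and Sellke \cite[Proposition 1]{GS} give a symmetric random variable $\xi$, taking finitely many values in $[-9,9]$, such that $\frac{\p^5}{\p t^5}h(\xi+\sqrt tZ_1)<0$ at some $t>0$. Here $Z_1\sim\mathcal N(0,1)$. We place their example on a shell of large radius.

\begin{IEEEproof}
Consider first $m=5$. For $d=1$, take $X=\xi$. For $d\ge2$ and $L\ge18$, let $X$ be radial with $|X|=L+\xi$. Given $|X|=\rho$, the length $|Y_t|$ has the noncentral chi density
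\[
\Big(\frac r\rho\Big)^{n/2}\omega\Big(\frac{r\rho}t\Big)\frac{e^{-(r-\rho)^2/(2t)}}{\sqrt{2\pi t}},
\qquad \omega(z):=\sqrt{2\pi z}\,e^{-z}I_{d/2-1}(z).
\]
Here $I_{d/2-1}$ is the modified Bessel function, so $\omega$ is bounded and tends to $1$ at infinity. Fix $t$ and let $L\to\infty$. The density of $|Y_t|-L$ converges pointwise to that of $\xi+\sqrt tZ_1$. At $x>-L$ it is at most $c_1(1+x/L)^{n/2}e^{-c_2x^2}$, with $c_1,c_2>0$ independent of $L$. Since $h(Y_t)=h(|Y_t|)+n\,\mathbb{E}\log|Y_t|+\log|S^n|$, dominated convergence gives
\begin{equation}\label{shell}
h(Y_t)-n\log L-\log|S^n|\longrightarrow h(\xi+\sqrt tZ_1).
\end{equation}
Some fifth forward difference in $t$ of the limit is negative. For large $L$, the same difference of $h(Y_t)$ is negative, so \eqref{sign} fails for $m=5$.

Fix this $X$, and let $g_m(t)$ be the left-hand side of \eqref{sign}. By Proposition~\ref{prop:int}, $g_m(t)=O(t^{-m})$, so $g_m(t)=\int_t^\infty g_{m+1}(\tau)\,\d\tau$. If $g_m$ takes a negative value, then so does $g_{m+1}$. The theorem follows by induction.
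\end{IEEEproof}

The limit \eqref{shell} holds for every bounded $\xi$. Thus the radial problem in any one dimension contains the whole one-dimensional problem for bounded inputs.

\section{Further Discussion}\label{sec:further}

\subsection{McKean's bounds}
\begin{Corollary}\label{cor:mckean}
There is an absolute constant $K$ with the following property. If $X$ is radial, and either $m=3$, or $m=4$ and $d\ge60$, then
\begin{equation}\label{mckean}
(-1)^{m+1}\frac{\p^m}{\p t^m}h(Y_t)\ge\frac{(m-1)!}{2}\,\frac{J(Y_t)^m}{(d+K)^{m-1}} .
\end{equation}
\end{Corollary}
\begin{IEEEproof}
For $m=3$ and $d\le12$, use \eqref{low:small} and the bound quoted for $d=1$. Let $n\ge12$. From $\av{\D k}=0$ we have $\av{kP}=\av{k^2}$, so
\[
J(Y_t)=\av{P^2}+n(n-2)\av{k^2}\le\av{P^2}+\av{(nk)^2}.
\]
Suppose that $\av{F_m}\ge\alpha\av{P^{2m}}+\gamma\av{(nk)^{2m}}$ with $\alpha,\gamma>0$. The inequalities of Jensen and H\"older then give
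\begin{equation}\label{holder}
J(Y_t)^m\le\big(\alpha^{-1/(m-1)}+\gamma^{-1/(m-1)}\big)^{m-1}\av{F_m}.
\end{equation}
For $m=4$, by \eqref{low:four}, we may take $\alpha=10^{-4}$ and $\gamma=(6n-346)/n^4$. For $m=3$, some positive $\alpha,\gamma$ exist for each $n\ge12$, because $\Theta(x,0)$ is a cubic that is positive on $[0,\infty)$. Moreover,
\[
\Theta(x,0)\ge\frac{x^3}{90}+E_n-\frac23\sqrt{30}\,D_n^{3/2}\ge\frac{x^3}{90}+n^3(2n-33).
\]
So for $n\ge17$ we may take $\alpha=1/90$ and $\gamma=(2n-33)/n^3$. In both cases the sum in \eqref{holder} equals $d\,((m-1)!)^{-1/(m-1)}+O(1)$, which proves \eqref{mckean}.
\end{IEEEproof}

A radial Gaussian satisfies \eqref{mckean} with equality and $K=0$, so the constant is asymptotically optimal. If $\mathbb{E}|X|^2=d\sigma^2$, the Cram\'er--Rao inequality gives $J(Y_t)\ge d/(\sigma^2+t)$. The left-hand side of \eqref{mckean} is then at least $(1+K/d)^{1-m}$ times its value for $X\sim\mathcal N(0,\sigma^2I_d)$.

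\subsection{The convexity of $\log J(Y_t)$}
The next result is the radial analogue of the theorem of \cite{LNW}, and we follow their idea of proving it through a discriminant. By \cite{Zou}, it is false without the symmetry.

\begin{Corollary}\label{cor:log}
If $X$ is radial and $d\ge30$, then $\log J(Y_t)$ is strictly convex in $t$.
\end{Corollary}
\begin{IEEEproof}
It suffices to show that $\Theta(x,\sigma)>0$ for all $x\ge0$ and all real $\sigma$. Indeed, \eqref{id:large} is then positive for every $s$, so $\av{F_1}\av{F_3}>\av{F_2}^2$. By Lemma~\ref{lem:F}, this is the claim.

Let $n\ge29$ and $N:=n^2-5n+12$. Minimizing over $\sigma$, and using $N\le(n-2)^2$ and $\frac n{4(n-2)}\le0.27$, we get
\begin{align*}
\Theta(x,\sigma)&\ge\frac{x^3}{45}-D_nx+E_n-\frac n{n-2}\Big(N+\frac x2\Big)^2\\
&\ge\frac{x^3}{45}-0.27x^2-\Big(\frac{13}4n^2-5n\Big)x+E_n-n(n-2)N .
\end{align*}
Here $E_n-n(n-2)N=n^4-13n^3+42n^2-216n\ge16n^3$. With $x=nv$,
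\[
n^{-3}\,\Theta(x,\sigma)\ge\frac{v^3}{45}-\frac{13}4v+\frac{v(5-0.27v)}n+16 .
\]
For $v\le18$, the third term is nonnegative and the first two have sum at least $-15.2$. For $v>18$, the right-hand side exceeds $v^3/45-0.01v^2-3.25v$, which is positive.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}
For radial vectors, \eqref{sign} holds in every dimension when $m\le3$, and fails in every dimension when $m\ge5$. For $m=4$ it holds when $d=1$ by \cite{CG}, and when $d\ge60$ by Theorem~\ref{thm4}. This decides all pairs $(m,d)$ except finitely many. We have no proof or counterexample for the remaining ones, and we expect that the threshold $60$ reflects only our choice of squares.

\begin{Conjecture}
Theorem~\ref{thm4} also holds for $2\le d\le59$.
\end{Conjecture}

\appendix
Below, the subscripts $p,P,W,T$ denote partial derivatives of a polynomial. The symbol $\p_r$ acts on $k$ alone, so that $\p_rk^j=-jk^{j+1}$. Thus
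\begin{align*}
\D V&=V_aa'+V_pa+\p_rV+(p+nk)V&&\text{for }V=V(k,p,a),\\
\D V&=V_TQ+V_WT+V_PW+\p_rV+PV&&\text{for }V=V(k,P,W,T).
\end{align*}

\subsection{Proof to Lemma~\ref{lem:small}}\label{app:small}
\begin{IEEEproof}
By \eqref{rad3}, $F_3=a'^2-2a^3+3nk^2(a-kp)^2-2nk^3p^3$. Let
\[
V=(2p+(n+\delta)k)a^2+2Ba+C,\qquad C=\tfrac2{15}p^5+C_4kp^4+C_3k^2p^3+C_2k^3p^2 .
\]
We claim that $F_3+\D V$ equals the integrand on the right of \eqref{id:small}. The terms containing $a'$ agree, and the terms in $a^3$ cancel. The coefficients of $a^2$, $a$ and $1$ agree if
\begin{align*}
2B_p&=(2p+(n+\delta)k)(p+\delta k)+(\delta-2n+\mu)k^2,\\
C_p&=2(p+\delta k)B-2\p_rB+(6n-4\mu)k^3p,\\
k^4p^2q(rp)&=(3n-4\mu)k^4p^2-2nk^3p^3+\p_rC+(p+nk)C-B^2 .
\end{align*}
These three equations are the definitions of $(\beta,\varepsilon)$, of $(C_4,C_3,C_2)$ and of $q$, respectively.

Near the origin, $p=a(0)r+O(r^3)$, so $V=(n+\delta+2\varepsilon+C_2)\,a(0)^2/r+O(r)$. Hence $r^nV\to0$ when $n\ge2$. When $n=1$ and $\delta=\mu=0$, we have $\varepsilon=-1$ and $C_2=1$, and the singular term vanishes. Proposition~\ref{prop:ibp} applies in both cases.
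\end{IEEEproof}

\subsection{Proof to Lemma~\ref{lem:large}}\label{app:large}
\begin{IEEEproof}
Substituting \eqref{subst} into \eqref{rad3} gives
\begin{align*}
F_1={}&(P-nk)^2,\qquad F_2=(W+nk^2)^2+nk^2(P-nk)^2,\\
F_3={}&T^2-4nk^3T-2W^3-3nk^2W^2+(6n^2k^4-6nk^3P)W-2nk^3P^3\\
&+(6n^2+3n)k^4P^2-(6n^3+12n^2)k^5P+(2n^4+10n^3+4n^2)k^6 .
\end{align*}
Let $F=F_3-2sF_2+s^2F_1$ and $V=2PW^2+2(B+2nk^3)W+C$, where now
\begin{align*}
B={}&\tfrac13P^3+(\tfrac32nk^2+s)P,\\
C={}&\tfrac2{15}P^5+(nk^2+\tfrac23s)P^3+4nk^3P^2+\big((12n-6n^2)k^4+4nsk^2\big)P\\
&+(6n^3-12n^2+48n)k^5-4(n^2-2n)sk^3+2ns^2k .
\end{align*}
We claim that $F+\D V=(T+2PW+B)^2+k^6\Theta(r^2P^2,sr^2)$. The terms containing $T$ agree, and the terms in $W^3$ cancel. The coefficients of $W^2$, $W$ and $1$ agree because
\begin{align*}
2B_P&=2P^2+3nk^2+2s,\\
C_P&=2PB+8nk^3P+(12n-6n^2)k^4+4nsk^2,\\
k^6\Theta(r^2P^2,sr^2)&=F|_{T=W=0}+\p_rC+PC-B^2 .
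\end{align*}
Since $V=O(r^{-5})$ at the origin and $n\ge6$, Proposition~\ref{prop:ibp} applies.
\end{IEEEproof}

\subsection{Proof to Lemma~\ref{lem:red}}\label{app:red}
\begin{IEEEproof}
Substituting \eqref{subst} into \eqref{rad4} gives
\begin{align*}
F_4={}&Q^2-12WT^2+6W^4-6nk^2T^2+12nk^2W^3+24nk^3WT\\
&+k^4\big[12nQ+24nPT+(3n^2+30n)W^2+36nP^2W+6nP^4\big]\\
&-k^5\big[24n^2T+(78n^2+60n)PW+(24n^2+24n)P^3\big]\\
&+k^6\big[(36n^3+120n^2)W+(36n^3+111n^2+30n)P^2\big]\\
&-(24n^4+156n^3+168n^2)k^7P+(6n^5+66n^4+192n^3+36n^2)k^8 .
\end{align*}
Write $\phi\equiv\psi$ when $\av\phi=\av\psi$. Apply Proposition~\ref{prop:ibp} successively to $k^7$, $k^6P$, $k^5P^2$, $k^5W$, $k^4P^3$, $k^4PW$, $k^4T$ and $k^3W^2$, each of which is $O(r^{-7})$ at the origin. We obtain
\begin{align*}
k^7P&\equiv7k^8,\\
k^6W&\equiv-k^6P^2+42k^8,\\
k^5PW&\equiv-\tfrac12k^5P^3+\tfrac52k^6P^2,\\
k^5T&\equiv\tfrac12k^5P^3-\tfrac{15}2k^6P^2+210k^8,\\
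k^4P^2W&\equiv-\tfrac13k^4P^4+\tfrac43k^5P^3,\\
k^4PT&\equiv-k^4W^2+\tfrac13k^4P^4-\tfrac{10}3k^5P^3+10k^6P^2,\\
k^4Q&\equiv k^4W^2-\tfrac13k^4P^4+\tfrac{16}3k^5P^3-40k^6P^2+840k^8,\\
k^3WT&\equiv-\tfrac12k^3PW^2+\tfrac32k^4W^2 .
\end{align*}
These replacements turn $F_4$ into $G$.
\end{IEEEproof}

\subsection{Proof to Lemma~\ref{lem:sos}}\label{app:sos}
\begin{IEEEproof}
Let
\[
V=\tfrac{14}5PT^2+2\big(\tfrac{23}{10}W^2+\Phi W+\Psi_1\big)T-\tfrac{53}{75}PW^3+A_1W^2+2A_0W+C,
\]
where
\begin{align*}
A_1={}&\tfrac{38}9P^3+\tfrac95nk^2P+10nk^3,\\
A_0={}&\tfrac{679}{1500}P^5+\tfrac{92}{25}nk^2P^3-\tfrac{16}5nk^3P^2+(4n^2-12n)k^4P,\\
C={}&\tfrac{611}{7875}P^7+\tfrac{823}{750}nk^2P^5+\tfrac{29}{50}nk^3P^4+\tfrac15(38n^2+8n)k^4P^3\\
&+(4n^2-48n)k^5P^2+32n^3k^6P+212n^3k^7 .
\end{align*}
We claim that $G+\D V$ equals the integrand on the right of \eqref{id:four}. The terms containing $Q$ agree. The terms in $WT^2$ cancel, since $\frac{14}5+\frac{46}5=12$. The remaining coefficients give the following equations, each of which holds by substitution:
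\begin{align*}
T^2:&\quad 2\Phi-6nk^2+\tfrac{14}5P^2=8P^2,\\
W^2T:&\quad -\tfrac{53}{50}P=\tfrac{207}{50}P-\Phi_P,\\
WT:&\quad A_1=\tfrac95P\Phi-\p_r\Phi-(\Psi_1)_P+\tfrac25P^3,\\
T:&\quad A_0=\tfrac95P\Psi_1-\p_r\Psi_1+\tfrac25P\Psi_2,\\
W^4:&\quad 6-\tfrac{53}{75}=\tfrac{529}{100}+\tfrac1{300},\\
W^3:&\quad 12nk^2-\tfrac{53}{75}P^2+(A_1)_P=\tfrac{23}5\Phi,\\
W^2:&\quad (3n^2+54n)k^4-12nk^3P+(\p_r+P)A_1+2(A_0)_P=\Phi^2+\tfrac{23}5\Psi_1+\tfrac{4511}{4500}P^4+2n^2k^4,\\
W:&\quad 2(\p_r+P)A_0+C_P=2\Phi\Psi_1+2P^2\Psi_2+32n^3k^6,\\
1:&\quad G_0+(\p_r+P)C=\Psi_1^2+\Psi_2^2+128n^4k^8+R .
\end{align*}
Since $V=O(r^{-7})$ at the origin and $n\ge8$, Proposition~\ref{prop:ibp} applies.
\end{IEEEproof}

\end{document}
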